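# Explicit solution and total positivity for the multi-component Camassa-Holm system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $2N$-component system CH($N$,$H$) of Xia and Qiao for every $N$. After the arbitrary function $H$ has been separated off, the Cauchy problem with bounded momenta is reduced to one scalar linear integral equation. This yields the exact lifespan for $H=0$ and, for a family of functions $H$ containing both examples of Xia and Qiao, infinitely many commuting flows and explicit multi-peakons. We then identify the multi-component substitute for the sign condition on the momentum. The solution with $H=0$ is global if a kernel formed from the integrable initial momenta is totally nonnegative. For nondegenerate continuous data, this condition is also necessary for all nonnegative reweightings of the data to be global. Componentwise positivity does not suffice: for $N\ge2$, an open dense set of nonnegative momenta leads to blow-up, whatever $H$ is.

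**Keywords:** Camassa-Holm type equations, Peakon, Toda flow, Total positivity, Blow-up.

**PACS:** 02.30.Ik, 02.30.Jr.

## 1 Introduction

The Camassa-Holm (CH) equation [1]
$$m_t+2mu_x+m_xu=0,\qquad m=u-u_{xx},\tag{1}$$
is both explicitly solvable and governed by a simple sign condition. Its multi-peakons are given by Hankel determinants [2]. Large classes of smooth solutions were integrated by McKean [3] and by Li [4]. A solution is global if its initial momentum is nonnegative [5].

Xia and Qiao [6] introduced the system CH($N$,$H$),
$$\begin{aligned}
m_t&=(mH)_x+mH+\kappa\,[\,m(v+v_x)^T(u-u_x)+(u-u_x)(v+v_x)^Tm\,],\\
n_t&=(nH)_x-nH-\kappa\,[\,n(u-u_x)^T(v+v_x)+(v+v_x)(u-u_x)^Tn\,].
\end{aligned}\tag{2}$$
Here $u,v$ are real row vectors with $N$ components, $m=u-u_{xx}$, $n=v-v_{xx}$, $\kappa=(N+1)^{-2}$, and $H$ is any smooth function of $u,v$ and their derivatives. They found a Lax pair and conservation laws, and for two choices of $H$ with $N=2$ they gave Hamiltonian structures and single peakons. They asked whether $H$ can be removed from the Lax pair, whether the system can be solved by inverse scattering, and whether it has infinitely many commuting symmetries.

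Later work on all $N$ has concerned local questions. Zhang and Yin [7] proved local well-posedness and a continuation criterion for polynomial $H(u,v,u_x,v_x)$, and Hu and Qiao [8] studied analyticity. The global existence and blow-up theorems of [7] concern two subsystems with $N=1$, as a special case of which the two-component modified CH equation appears. The multi-peakon formulas of Chang, Hu and Szmigielski [9] also have $N=1$. We know of no earlier solution formula for general data, or sharp global existence condition, when $N\ge2$.

In this paper we obtain the following results for every $N$.

* The function $H$ only moves the characteristics. The remaining problem is solved by a scalar linear integral equation, with no assumption of sign, decay or smoothness (Propositions 1 and 3).
* If $H$ is a constant multiple of $(u-u_x)(v+v_x)^T$, there are infinitely many commuting flows. All multi-peakons in which $u$ and $v$ have no common peak are explicit (Propositions 4 and 5).
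* For $H=0$ and integrable momenta, total nonnegativity of the kernel $m_0(y)n_0(z)^T1_{y<z}$ implies global existence. This condition is sharp (Propositions 6 and 7).
* For $N\ge2$ and every $H$, generic nonnegative momenta blow up (Proposition 8).

The last two statements are our main results. The last is false for $N=1$ and $H=0$.

We use several known ideas. The factorization of an exponential is the classical method for the Toda flow [10]. Li [4] applied it to (1) with positive Schwartz momentum, where the Lax operator is symmetric and Hilbert-Schmidt. Our operator need be neither, and its factorization can fail. The link between complete Toda flows and total positivity is due to Gekhtman and Shapiro [11], and the invariance argument in Proposition 6(a) follows Gladwell [12]. The Lagrangian change of variables in Proposition 1 is the standard one.

Section 2 contains the solution formula and the commuting flows. Section 3 treats peakons and total positivity. Section 4 gives examples for $N\ge2$ and the generic blow-up theorem. Section 5 lists what remains open.

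## 2 Lax operator, solution formula and commuting flows

We first absorb the exponential weights by putting
$$\begin{aligned}
\mu&=e^xm,& A&=e^x(u-u_x)=\int_{-\infty}^x\mu\,dy,\\
\nu&=\kappa e^{-x}n^T,& B&=\kappa e^{-x}(v+v_x)^T=\int_x^\infty\nu\,dy .
\end{aligned}\tag{3}$$
Thus $\mu,A$ are rows, $\nu,B$ are columns, $AB$ is a scalar and $BA$ is a matrix. System (2) becomes
$$\mu_t=(H\mu)_x+\mu BA+AB\mu,\qquad \nu_t=(H\nu)_x-\nu AB-BA\nu.\tag{4}$$
The two examples of [6] are $H=0$ and $H=-AB$.

A *bounded solution* on $[0,T]$ is a distributional solution for which $u,v,m,n$ are bounded, and along which $H$ is bounded and uniformly Lipschitz in $x$. The condition on $H$ is automatic if $H=H(u,v,u_x,v_x)$. A subscript $0$ denotes initial data.

**Proposition 1.** *Given a bounded solution of (4), define $X(\xi,t)$ by*
$$X_t=-H(X,t),\qquad X(\xi,0)=\xi.\tag{5}$$
*Then $\tilde\mu=X_\xi\,\mu(X,t)$, $\tilde\nu=X_\xi\,\nu(X,t)$ is a bounded solution with $H=0$ and the same data, and $\tilde A=A(X,t)$, $\tilde B=B(X,t)$.*

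*Conversely, push a bounded solution with $H=0$ forward by increasing, uniformly bi-Lipschitz maps $X(\cdot,t)$. If $H$, evaluated on the result, is bounded and Lipschitz and (5) holds, then the result is a bounded solution of (4).*

**Proof.** The maps $X(\cdot,t)$ are bi-Lipschitz and $X-\xi$ is bounded, so boundedness is preserved. The formulas for $\tilde A,\tilde B$ are changes of variable in (3). For a Lipschitz field $H$, the equation $\rho_t-(H\rho)_x=F$ is equivalent to $\partial_t[X_\xi\,\rho(X,t)]=X_\xi F(X,t)$. Apply this to $\rho=\mu$ and $\rho=\nu$. ∎

**Remark 1.** The Lax pair of [6] is $\phi_x=(U_0+U_1)\phi$, $\phi_t=(V_0+HU_1)\phi$, with $U_0=\operatorname{diag}(-N,1,\dots,1)/(N+1)$. After conjugation by $e^{-xU_0}$, the matrix $U_1$ is linear in $\mu,\nu$, and $V_0$ depends only on $A$, $B$ and the spectral parameter. Hence $\tilde\phi(\xi,t)=e^{(\xi-X)U_0}\phi(X,t)$ satisfies the Lax pair with $H=0$.

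For $H=0$, system (2) is an ordinary differential equation in $L^\infty\times L^\infty$ with a bounded cubic right-hand side. Let $T_*$ be its forward lifespan. For given $A,B$ the equation is linear, so the solution continues as long as $e^{-x}A$ and $e^xB$ stay bounded. By Proposition 1, *for any $H$, a bounded solution on $[0,T]$ can exist only if $T<T_*$.*

Let $\mathcal E$ be the Banach space of Borel functions with $\|g\|=\sup_x e^{-x/2}|g(x)|<\infty$. Write $\chi_x$ for the indicator of $[x,\infty)$ and for multiplication by it, and put $g^{[x]}(y)=g(\min(x,y))$. Our Lax operator is
$$(Lg)(x)=\int_{\mathbb R}A(\min(x,z))\,\nu(z)\,g(z)\,dz .\tag{6}$$
It acts on scalar functions, and componentwise on rows. Direct estimates give
$$\|L\|\le4\kappa\|m\|_\infty\|n\|_\infty,\qquad \|\chi_x\|=e^{-x/2},\qquad \|A^{[x]}\|\le\|m\|_\infty e^{x/2},\qquad\|g^{[x]}\|\le\|g\|.$$

Fix $r\ge1$ and put $K=L^r$. The kernel of $K$ is $K(\cdot,z)=e_z\nu(z)$, where $e_z=L^{r-1}A^{[z]}$. The functions
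$$D(x)=(K\chi_x)(x),\qquad C(x)=\int_x^\infty\nu(y)e_x(y)\,dy\tag{7}$$
are bounded. Therefore
$$\mu_t=D\mu+\mu C,\qquad \nu_t=-D\nu-C\nu\tag{8}$$
is again a polynomial differential equation for $(m,n)$ in $L^\infty\times L^\infty$. For $r=1$ we have $D=AB$ and $C=BA$, so (8) is (4) with $H=0$. Define bounded operators on $\mathcal E$ by
$$(P_-g)(x)=(Kg^{[x]})(x)=\int_{-\infty}^xK(x,z)g(z)\,dz+D(x)g(x),\qquad P_+=P_--K.\tag{9}$$

**Proposition 2.** *Along (8) we have $L_t=[P_-,L]$ and*
$$A_t=P_-A,\qquad \frac d{dt}\int\nu g\,dx=-\int\nu\,P_-g\,dx\tag{10}$$
*for every $g\in\mathcal E$ vanishing near $-\infty$.*

**Proof.** We have $(Lg)_x=\mu\int_x^\infty\nu g$ and $\partial_xA^{[x]}=\chi_x\mu(x)$. Hence the $x$-derivative of $(KA^{[x]})(x)$ is $\mu C+D\mu$. This function vanishes at $-\infty$, which gives the first identity in (10). The second follows from Fubini's theorem and $\int_z^\infty\nu(y)K(y,z)\,dy=C(z)\nu(z)$.

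Fix $z$ and put $w=Le_z=KA^{[z]}$. Considering $x\le z$ and $x>z$ separately, we obtain
$$P_-A^{[z]}=\partial_tA^{[z]}+w-w^{[z]},\qquad L(\chi_ze_z)=A^{[z]}C(z)+w-w^{[z]}.$$
In the second identity we used that $L((1-\chi_z)e_z)$ is constant on $[z,\infty)$.

The kernel of $P_-L$ at $(\cdot,z)$ is $(P_-A^{[z]})\nu(z)$, and that of $LP_-$ is $[D(z)A^{[z]}+L(\chi_ze_z)]\nu(z)$. Their difference is
$$\big[\partial_tA^{[z]}-D(z)A^{[z]}-A^{[z]}C(z)\big]\nu(z)=\partial_t\big(A^{[z]}\nu(z)\big),$$
which is the kernel of $L_t$. ∎

Let $E_x(t)=\chi_xe^{tK_0}\chi_x$, acting on $\chi_x\mathcal E$. This is the identity plus an integral operator on $[x,\infty)$, built from the initial data alone. Consider the linear equations
$$E_x(t)f_x=\chi_x,\qquad E_x(t)g_x=\chi_xe^{tK_0}A_0^{[x]}.\tag{11}$$

**Proposition 3.** *Let $m_0,n_0\in L^\infty$. As long as the solution of (8) exists, every $E_x(t)$ is invertible and*
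$$A(x,t)=\frac{g_x(x)}{f_x(x)},\qquad B(x,t)=\int_x^\infty\nu_0f_x\,dy,\qquad \frac1{f_x(x)}=G(x,t):=\exp\int_0^tD(x,t')\,dt' .\tag{12}$$
*For $r=1$, we have $T<T_*$ if and only if the $E_x(t)$ are invertible for $0\le t\le T$ and*
$$\sup_{x\in\mathbb R,\ 0\le t\le T}\big(\|E_x(t)^{-1}\|+|f_x(x)|^{-1}\big)<\infty.\tag{13}$$

**Proof.** Let $\partial_tW_\pm=P_\pm W_\pm$ with $W_\pm(0)=I$. Proposition 2 gives $L=W_-L_0W_-^{-1}$. Therefore $\partial_t(W_+^{-1}W_-)=W_+^{-1}KW_-=W_+^{-1}W_-K_0$, and
$$e^{tK_0}=W_+^{-1}W_-.\tag{14}$$
The factors have four properties.

(i) If $g=0$ on $(-\infty,x)$, then $W_-^{\pm1}g=0$ there, and $(W_-^{\pm1}g)(x)=G(x,t)^{\pm1}g(x)$. Indeed, $P_-$ has this property with $D$ in place of $G^{\pm1}$. Such operators form a closed algebra on which the diagonal factor is multiplicative.

(ii) $\chi_xW_+^{\pm1}=\chi_xW_+^{\pm1}\chi_x$, and $W_+\chi_x=1$ on $[x,\infty)$. Indeed, $(P_+g)(y)=(K(g^{[y]}-g))(y)$ depends only on the restriction of $g$ to $[y,\infty)$, and it vanishes if that restriction is constant.

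(iii) $A(\cdot,t)=W_-A_0^{[x]}$ on $(-\infty,x]$. By (10), both sides solve the same linear equation on this half-line.

(iv) $\int\nu\,W_-g=\int\nu_0\,g$ for $g$ vanishing near $-\infty$, again by (10).

By (14) and (ii), $E_x=(\chi_xW_+^{-1}\chi_x)(\chi_xW_-\chi_x)$. Both factors are invertible on $\chi_x\mathcal E$ by (i) and (ii), and
$$E_x^{-1}\chi_xg=W_-^{-1}\chi_xW_+g\qquad(g\in\mathcal E).\tag{15}$$
Thus $f_x=W_-^{-1}\chi_x$ and $g_x=W_-^{-1}\chi_xW_-A_0^{[x]}$. Formula (12) now follows from (i), (iii) and (iv). If $T<T_*$, then (15) and (12) also give (13).

Conversely, assume (13). Then $|f_x(y)|\le c_1e^{(y-x)/2}$ and $|g_x(x)|\le c_1e^x$ for some constant $c_1$. By (12), $e^{-x}A$ and $e^xB$ are bounded for $t<\min(T,T_*)$. Hence $T_*>T$. ∎

The potentials $u,v$ are recovered from $A,B$ by (3). For general $H$, only the scalar equation (5) remains to be solved. For $H=cAB$ with constant $c$, it is solved by $X=\xi-c\log G(\xi,t)$. In that case a bounded solution exists on $[0,T]$ exactly when $T<T_*$ and $X_\xi$ has a positive lower bound.

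**Proposition 4.** *Let $c\in\mathbb R$, and let $D_r,C_r$ be the functions (7). The flows*
$$\mu_t=(cD_r\mu)_x+D_r\mu+\mu C_r,\qquad \nu_t=(cD_r\nu)_x-D_r\nu-C_r\nu,\qquad r=1,2,\dots,\tag{16}$$
*are linearly independent, and their local flow maps on bounded data commute. The first is CH($N$,$cAB$).*

**Proof.** Let $c=0$. Run flow $r$ for time $t$, with factors $W_\pm$, and then flow $r'$ for time $t'$, with factors $W'_\pm$. By (14), $L(t)=W_+L_0W_+^{-1}$, so
$$(W'_+W_+)^{-1}(W'_-W_-)=\exp\big(tL_0^r+t'L_0^{r'}\big).$$
The products have properties (i)–(iv), with diagonal factor $G'G$. Hence the final $A$, $B$ and $G'G$ are given by (11) and (12) with this exponential. They do not depend on the order of the two flows.

Now let $c$ be arbitrary. The derivative
$$\partial_xD_r=\mu\int_x^\infty\nu L^{r-1}\chi_x\,dy-e_x(x)\nu$$
is bounded. So $X=\xi-c\log G$ is bi-Lipschitz for small $t$. As in Proposition 1, flow (16) is flow (8) followed by the push-forward under $X$. Definitions (6) and (7) are invariant under such changes of variable. The composition of two flows (16) is therefore the composition for $c=0$, pushed forward by $\xi-c\log(G'G)$. This again does not depend on the order.

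Finally, the $r$-th vector field is homogeneous of degree $2r+1$, so it suffices to show that it is nonzero. Take nonnegative bumps in the first components of $\mu$ and $\nu$, with $\mu$ to the left of $\nu$. Then the first component of $\frac d{dt}\int\mu$ is positive. ∎

## 3 Peakons and total positivity

Consider the multi-peakon
$$\mu=\sum_{j=1}^p\mu_j\,\delta(x-y_j),\qquad \nu=\sum_{j=1}^p\nu_j\,\delta(x-z_j),\qquad y_1<z_1<\dots<y_p<z_p.\tag{17}$$
It corresponds to $u=\frac12\sum e^{-y_j}\mu_je^{-|x-y_j|}$ and $v^T=\frac1{2\kappa}\sum e^{z_j}\nu_je^{-|x-z_j|}$. Zero amplitudes are allowed, so (17) covers every configuration in which $u$ and $v$ have no common peak.

Put $A_j=\sum_{i\le j}\mu_i$ and $B_j=\sum_{i\ge j}\nu_i$, with empty sums equal to zero. Only one of $A,B$ jumps at each site, and we give it its mean value there, as in [6]. Whatever value is assigned to $H$ at a site, the site moves with velocity $-H$, and
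$$\dot\mu_j=(A_jB_j)\mu_j+(\mu_jB_j)A_{j-1},\qquad \dot\nu_j=-(A_jB_j)\nu_j-(A_j\nu_j)B_{j+1}.\tag{18}$$
Equivalently,
$$\dot A_j=A_jB_jA_j+\sum_{i<j}A_i\nu_iA_i,\qquad \dot B_j=-B_jA_jB_j-\sum_{i>j}B_i\mu_iB_i.\tag{19}$$

Let $\mathbf k$ be the upper triangular matrix with entries $\mu_i\nu_j$ for $i\le j$. Let $S$ be the lower triangular matrix of ones, and set
$$\mathbf L=S\mathbf k=\big(A_{\min(i,j)}\nu_j\big)_{i,j=1}^p .$$
Let $\mathbf A$ have rows $A_j$, and let $\mathbf 1$ be a column of ones. Write $E_j$ for the block of $e^{t\mathbf L(0)}$ with rows and columns $j,\dots,p$. We define three determinants:

* $\tau_j=\det E_j$;
* $\sigma_j$ is obtained from $\tau_j$ by replacing the first column with $\mathbf 1$;
* the row vector $\alpha_j$ is obtained, componentwise, by replacing that column with rows $j,\dots,p$ of $e^{t\mathbf L(0)}\mathbf A(0)$.

**Proposition 5.** *The solution of (18) is*
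$$A_j=\alpha_j/\sigma_j,\qquad B_j=(\nu_j(0),\dots,\nu_p(0))\,E_j^{-1}\mathbf 1 .\tag{20}$$
*It exists exactly as long as all $\tau_j$ and $\sigma_j$ stay positive. For $H=cAB$, until two sites meet,*
$$y_j=y_j(0)-\frac c2\log\frac{\tau_j^2}{\sigma_{j-1}\sigma_j},\qquad z_j=z_j(0)-\frac c2\log\frac{\tau_j\tau_{j+1}}{\sigma_j^2},\tag{21}$$
*where $\sigma_0=\tau_1$ and $\tau_{p+1}=1$.*

**Proof.** Let $\mathbf P_-$ be lower triangular, equal to $\mathbf L$ below the diagonal, with diagonal entries $A_jB_j$. Then $\mathbf P_+=\mathbf P_--\mathbf L$ is upper triangular, has diagonal entries $A_jB_{j+1}$, and satisfies $\mathbf P_+\mathbf 1=0$. With $\boldsymbol\nu=(\nu_1,\dots,\nu_p)$, equations (18) and (19) read $\dot{\mathbf A}=\mathbf P_-\mathbf A$ and $\dot{\boldsymbol\nu}=-\boldsymbol\nu\mathbf P_-$.

Since $\mathbf L-\mathbf A\boldsymbol\nu$ is strictly lower triangular, so is
$$Z=\dot{\mathbf L}-[\mathbf P_-,\mathbf L]=\dot{\mathbf L}-[\mathbf P_+,\mathbf L].$$
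Each column of $\mathbf L$ is constant from the diagonal downwards. This property is inherited by $\dot{\mathbf L}$, $\mathbf P_+\mathbf L$ and $\mathbf L\mathbf P_+$, and hence by $Z$. Thus $Z=0$.

As in (14), we get $e^{t\mathbf L(0)}=W_+^{-1}W_-$ with triangular factors, where
$$W_+\mathbf 1=\mathbf 1,\qquad \mathbf A=W_-\mathbf A(0),\qquad \boldsymbol\nu=\boldsymbol\nu(0)W_-^{-1}.$$
The diagonal entries of $W_-$ and $W_+$ are $\gamma_j=\exp\int_0^tA_jB_j$ and $\gamma'_j=\exp\int_0^tA_jB_{j+1}$. Hence $\tau_j=\prod_{i\ge j}\gamma_i/\gamma'_i>0$.

The matrix form of (15), together with Cramer's rule, gives (20) and $\gamma_j=\tau_j/\sigma_j$. It follows that $\sigma_j>0$ and $\gamma'_j=\tau_{j+1}/\sigma_j$. Conversely, (20) stays bounded while the $\tau_j$ and $\sigma_j$ do not vanish. Finally, integrating
$$\dot y_j=-\tfrac c2(A_{j-1}B_j+A_jB_j),\qquad \dot z_j=-\tfrac c2(A_jB_j+A_jB_{j+1})$$
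gives (21). ∎

A matrix, or a kernel on $\mathbb R^2$, is *totally nonnegative* (TN) if all its minors are nonnegative. It is *totally positive* if they are all positive. We write $Y[I,J]$ for the minor with rows $I$ and columns $J$, and put $J_s=\{p-s+1,\dots,p\}$. We use three classical facts about $p\times p$ matrices [13, 14].

(F1) Products of TN matrices are TN, and every TN matrix is a limit of totally positive ones.

(F2) A TN matrix is totally positive if its corner minors $Y[\{1,\dots,s\},J_s]$ and $Y[J_s,\{1,\dots,s\}]$ are nonzero for $1\le s\le p$.

(F3) An invertible upper triangular matrix is TN if $Y[I,J_s]\ge0$ for all $s$ and all $I$ with $|I|=s$. This is Cryer's criterion, with the order of the indices reversed.

**Proposition 6.** *(a) If $\mathbf k(0)$ is TN, the solution of (18) exists for all real $t$. The numbers $A_j\nu_j$ and $\mu_jB_j$ stay nonnegative, each family has the sum $\Theta=\operatorname{tr}\mathbf L(0)$, and $\sum|\mu_j|$ and $\sum|\nu_j|$ grow at most by the factor $e^{2\Theta|t|}$.*

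*(b) If $\mathbf k(0)$ has positive diagonal and is not TN, there are $\varphi_j,\psi_j>0$ such that the solution with data $\varphi_j\mu_j(0)$, $\psi_j\nu_j(0)$ blows up at a finite positive time.*

**Proof.** (a) Put $\Gamma=\operatorname{diag}(\gamma_j)$ and $Y=\Gamma^{-1}\mathbf L\Gamma$. Then
$$\dot Y=[Y_<,Y]=-[Y-Y_<,Y],$$
where $Y_<$ is the strictly lower part of $Y$. Any solution of this equation is conjugate to $Y(0)$ by a lower triangular matrix, and also by an upper triangular one. Hence nonzero corner minors remain nonzero.

If $Y(0)$ is totally positive, the set of times at which $Y$ is totally positive is open, and it is closed by (F2). So total positivity persists. By (F1) and continuous dependence on the data, TN persists too.

Since $\mathbf L(0)=S\mathbf k(0)$ is TN, we get $A_j\nu_j=\mathbf L_{jj}\ge0$. The substitution $(\mu_j,\nu_j,t)\mapsto(\nu_{p+1-j}^T,\mu_{p+1-j}^T,-t)$ preserves (19) and reflects $\mathbf k$ in its antidiagonal, which preserves TN. Hence $\mu_jB_j\ge0$ as well. Both families sum to the conserved quantity $\operatorname{tr}\mathbf L$, and
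$$A_jB_j=\sum_{i\le j}\mu_iB_i-\sum_{i<j}A_i\nu_i\in[-\Theta,\Theta].$$
The growth bound, and with it global existence, now follows from (18).

(b) Write $\mathbf k=\mathbf k(0)$. By (F3) there are $s$ and $I$ such that $\mathbf k[I,J]<0$, where $J=J_s$. Choose
$$\psi_j=\varepsilon^j,\qquad \varphi_i=d_i\varepsilon^{-i}/\mathbf k_{ii},$$
with $d_i=1$ for $i\in I$ and $d_i=\delta$ otherwise. The new initial Lax matrix is
$$\mathbf L=S\operatorname{diag}(d_i)\,R_\varepsilon,\qquad (R_\varepsilon)_{ij}=\varepsilon^{j-i}\mathbf k_{ij}/\mathbf k_{ii}\quad(i\le j).$$
Here $R_\varepsilon$ is unit upper triangular, $R_0$ is the identity, and $R_\varepsilon[I,J]<0$ for $\varepsilon>0$.

At $\delta=\varepsilon=0$, the matrix $\mathbf L$ is lower triangular, with eigenvalue $1$ of multiplicity $s$ and all other eigenvalues $0$. For $(\delta,\varepsilon)$ in a small square $[0,\eta]^2$, it has $s$ eigenvalues in $|\lambda-1|<\frac14$ and the rest in $|\lambda|<\frac14$. The spectral projection $\Pi$ of the first group is real, continuous and of rank $s$. We have $\Pi[I,I]=1$ at the origin, so we may assume $\Pi[I,I]>0$ on the square.

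Passing to the $s$-th exterior power, we find for the initial matrix $\mathbf L$ that
$$\tau_{p-s+1}(t)=e^{t\operatorname{tr}(\mathbf L\Pi)}\big(\Pi[J,J]+o(1)\big),\qquad t\to+\infty.$$
By Proposition 5, it suffices to find $\delta,\varepsilon>0$ with $\Pi[J,J]<0$. Since $\Pi$ has rank $s$,
$$\Pi[J,J]\,\Pi[I,I]=\Pi[J,I]\,\Pi[I,J].$$
We determine the signs of the two factors on the right.

*The minor $\Pi[J,I]$ is positive for $\delta>0$.* If it vanished, the range of $\Pi$ would contain a nonzero vector whose last $s$ entries are zero. The matrix $\mathbf L^{-1}$ is upper Hessenberg with nonzero subdiagonal, so this vector would generate an invariant subspace of dimension at least $s+1$. That is impossible. Hence the sign of $\Pi[J,I]$ is constant on $(0,\eta]\times[0,\eta]$. At $\varepsilon=0$, the matrix $\mathbf L$ is TN and $\bigwedge^s\Pi=\lim_{l\to\infty}(\bigwedge^s\mathbf L)^l$, so the sign is positive.

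*The minor $\Pi[I,J]$ is negative for fixed $\varepsilon>0$ and small $\delta$.* At $\delta=0$, the matrix $\mathbf L$ has rank $s$, so $\ker\Pi=\ker\mathbf L$. The row space of $\Pi$ is then spanned by the rows $I$ of $R_\varepsilon$. Therefore
$$\frac{\Pi[I,J]}{\Pi[I,I]}=\frac{R_\varepsilon[I,J]}{R_\varepsilon[I,I]}<0 .$$
By continuity this persists for small $\delta>0$, and the proof is complete. ∎

We return to bounded data. For $H=0$, integration of (4) gives
$$A_t=ABA-\int_{-\infty}^xA\,dB\,A,\qquad B_t=-BAB-\int_x^\infty B\,dA\,B.\tag{22}$$
By (19), the step functions $A,B$ of a multi-peakon satisfy (22) away from the sites.

There is also an exact reduction in the other direction. Suppose $\mu_0$ and $\nu_0$ are supported in interlacing disjoint intervals. These intervals still contain the supports at later times. Evaluating (22) in the gaps shows that *the integrals of $\mu$ and $\nu$ over the intervals solve (18).*

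Define the kernel
$$k(y,z)=\mu_0(y)\nu_0(z)\,1_{y<z}=\kappa e^{y-z}m_0(y)n_0(z)^T\,1_{y<z}.\tag{23}$$
The factor $\kappa e^{y-z}$ does not affect the signs of minors. We call continuous data *nondegenerate* if every neighbourhood of every point where $(m_0,n_0)\ne0$ contains a pair $y<z$ with $k(y,z)>0$.

**Proposition 7.** *Let $m_0,n_0\in L^1\cap L^\infty$.*

*(a) If $k$ is TN, the solution with $H=0$ exists for all real $t$. With $\Theta=\iint k$,*
$$\|m(t)\|_1\le e^{2\Theta|t|}\|m_0\|_1,\qquad \|n(t)\|_1\le e^{2\Theta|t|}\|n_0\|_1.\tag{24}$$

*(b) Let the data also be continuous and nondegenerate. Then $k$ is TN if and only if $T_*=\infty$ for all data $(\varphi m_0,\psi n_0)$ with scalar weights $0\le\varphi,\psi\in C_c^\infty$.*

**Proof.** (a) Assume first that the data have compact support. Divide an interval containing the support into $2p$ equal cells $Q_1<Q_1'<\dots<Q_p<Q_p'$. At their midpoints place the amplitudes
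$$\mu_j(0)=2\int_{Q_j}\mu_0,\qquad \nu_j(0)=2\int_{Q'_j}\nu_0 .$$
Then $\mathbf k_{ij}(0)=4\int_{Q_i}\int_{Q'_j}k$. This matrix is TN, because its minors are integrals of minors of $k$.

Let $\hat A,\hat B$ be the step functions of the resulting global multi-peakon. By Proposition 6(a), their total variations are bounded on bounded time intervals, uniformly in $p$. At $t=0$ they converge uniformly to $A,B$ as $p\to\infty$.

Subtract the two copies of (22), and write
$$\int A\,dB\,A-\int\hat A\,d\hat B\,\hat A=\int A\,d(B-\hat B)\,A+\int\big(A\,d\hat B\,A-\hat A\,d\hat B\,\hat A\big).$$
Integrate the first term on the right by parts, using that $A$ is Lipschitz. On a compact subinterval of the existence interval, both terms are then bounded by a constant, independent of $p$, times $\|A-\hat A\|_\infty+\|B-\hat B\|_\infty$. The equation for $B$ is treated in the same way. By Gronwall's inequality, $\hat A\to A$ and $\hat B\to B$ uniformly.

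It follows that the nonnegative measures $\sum\mu_jB_j\,\delta_{y_j}$ and $\sum A_j\nu_j\,\delta_{z_j}$ converge weakly to $\mu B\,dx$ and $A\nu\,dx$. Their masses are independent of $t$. Hence
$$\mu B\ge0,\qquad A\nu\ge0,\qquad \int\mu B\,dx=\int A\nu\,dx=\Theta .$$
Since $(AB)_x=\mu B-A\nu$, we have $|AB|\le\Theta$. Now $m_t=(\mu B)e^{-x}A+(AB)m$ and $|e^{-x}A|\le\|m\|_1$. This gives (24) for $m$, and the argument for $n$ is the same. So $e^{-x}A$ and $e^xB$ are bounded on bounded time intervals, and the solution is global.

For general data, truncate to $[-R,R]$. This preserves TN and does not increase $\Theta$. The solution with the full data stays in $L^1$ while it exists, since the equation is pointwise linear with bounded coefficients. The vector field is locally Lipschitz on $L^1\times L^1$, so (24) passes to the limit $R\to\infty$. Global existence follows as before.

(b) Nonnegative weights preserve TN, so one implication follows from (a).

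Suppose that $k$ has a negative minor. If a column point coincides with a row point, move it slightly to the left. We may thus assume that all the points are distinct. None of them is a common zero of $m_0$ and $n_0$.

In small disjoint neighbourhoods of these points, choose pairs $y_j<z_j$ with $k(y_j,z_j)>0$, numbered from left to right. The upper triangular matrix $(k(y_i,z_j))$ has positive diagonal, and by continuity it has a negative minor.

Let $\rho_j,\rho'_j\ge0$ be smooth bumps of unit integral with small disjoint supports around $y_j,z_j$. The matrix $\mathbf k$ formed from $\int\rho_j\mu_0$ and $\int\rho'_j\nu_0$ keeps both properties. Take $\varphi_j,\psi_j$ from Proposition 6(b), and set $\varphi=\sum\varphi_j\rho_j$ and $\psi=\sum\psi_j\rho'_j$. The integrals of the corresponding solution over the bumps solve (18) and blow up. Hence $T_*<\infty$. ∎

**Remark 2.** For $N=1$, all nonnegative momenta give a TN kernel, because $1_{y<z}$ is TN. For $N\ge2$ the condition is much more restrictive. Suppose that the data are continuous, $k$ is TN, and $m_0n_0^T>0$ on an interval. Write $k_{yz}=\mu_0(y)\nu_0(z)$, and for $y<w<z$ in that interval put
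$$\Delta=k_{yw}k_{wz}-k_{yz}k_{ww}.$$
Let $w_1<w_2<w_3<w_4$ tend to $w$. The minor with rows $y,w_1$ and columns $w_2,z$ tends to $\Delta$. The minor with rows $y,w_1,w_3$ and columns $w_2,w_4,z$ tends to $-k_{ww}\Delta$. Hence $\Delta=0$. The ratio $k_{yz}/k_{zz}$ is therefore multiplicative, and $k_{yz}=a(y)b(z)$ for $y<z$ in the interval, with scalar functions $a,b$. So where $m_0n_0^T>0$, a TN kernel is that of a scalar system.

## 4 Examples for $N\ge2$

### Example 1. Global solutions that use all $N$ components

Let $a,b\ge0$ be smooth with compact support, and take
$$\mu_0(y)=a(y)\,(1,y,\dots,y^{N-1}),\qquad \nu_0(z)=b(z)\Big((-1)^i\tbinom{N-1}{i}z^{N-1-i}\Big)_{i=0}^{N-1}.$$
Then $k(y,z)=a(y)b(z)(z-y)^{N-1}1_{y<z}$. Up to nonnegative factors, this is the $N$-fold composition of the kernel $1_{y<z}$, so it is TN. By Proposition 7 the solution with $H=0$ is global, and it is given by (12) for all $t$. These data satisfy $m_0n_0^T\equiv0$, in agreement with Remark 2.

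### Example 2. Nonnegative momenta that blow up

Take $N=2$, adding zero components if $N>2$. Choose smooth, componentwise nonnegative $\mu_0,\nu_0$ supported in three interlacing pairs of disjoint intervals in $(0,1)$. Let their integrals over these intervals be
$$\mu_1=\mu_3=\nu_1^T=\nu_3^T=(1,0),\qquad \mu_2=\nu_2^T=(0,1).$$
Then
$$\mathbf k=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix},\qquad \mathbf L=\begin{pmatrix}1&0&1\\1&1&1\\1&1&2\end{pmatrix}.$$
The characteristic polynomial $\lambda^3-4\lambda^2+3\lambda-1$ of $\mathbf L$ has discriminant $-31$. It has a real root $\lambda_0\in(3,4)$ and two nonreal roots with real part less than $\frac12$.

Take $r=1$, and let $x_*$ lie between the first $\mu$-interval and the first $\nu$-interval. Then $L_0=L_0\chi_{x_*}$, so $E_{x_*}(t)$ is invertible for every $t$, with inverse $E_{x_*}(-t)$. On functions that are constant on each $\nu$-interval, $L_0$ acts by the matrix $\mathbf L$. Hence
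$$f_{x_*}(x_*)=\big(e^{-t\mathbf L}\mathbf 1\big)_1 .$$
At $t=0$ this function equals $1$ and has derivative $-2\ne-\lambda_0$. So it contains the two oscillating exponentials. These dominate for large $t$, and the function is negative at some $t_1>0$. By (12) it is positive before $T_*$. Therefore $T_*\le t_1$.

This behaviour is generic.

**Proposition 8.** *Let $N\ge2$ and $s>\frac12$. The cone of componentwise nonnegative pairs $(m_0,n_0)\in H^s\times H^s$ contains a relatively open dense subset on which $T_*<\infty$. For data in this subset, CH($N$,$H$) has no global bounded solution for any choice of $H$.*

**Proof.** Let $\mathcal O$ be the set of bounded data such that, for some $x$ and some $t>0$, the operator $E_x(t)$ is invertible and $f_x(x)<0$. Proposition 3 gives $T_*<\infty$ on $\mathcal O$. The set $\mathcal O$ is invariant under translations. It is open in $L^\infty\times L^\infty$, because $L_0$ depends continuously on the data in operator norm.

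Smooth compactly supported data are dense in the cone, so it suffices to approximate such a pair $(m',n')$ by elements of $\mathcal O$ in the cone. Translate the pair so that its support lies in $(-\infty,-R]$, and add $\varepsilon$ times the data of Example 2. The added pair has $H^s$ norm $O(\varepsilon)$. It belongs to $\mathcal O$, with $x=x_*$ and $t=t_1/\varepsilon^2$.

By (6), the Lax operator of the sum is $L^{\rm ex}+L'+L''$. Here $L^{\rm ex}$ and $L'$ belong to the two summands, and
$$(L''g)(x)=A'(x)\int\nu^{\rm ex}g\,dz .$$
Since $|A'(x)|\le\|m'\|_\infty e^{\min(x,-R)}$, we have $\|L''\|=O(e^{-R/2})$. Also, $\|L'\|$ is bounded independently of $R$.

The operator $L'$ annihilates functions that vanish on $(-\infty,0)$, and $L^{\rm ex}$ takes its values among such functions. Hence
$$e^{t(L^{\rm ex}+L')}\chi_{x_*}=e^{tL^{\rm ex}}\chi_{x_*}.$$
As $R\to\infty$, the operator $E_{x_*}(t)$ of the sum therefore converges in norm to that of the added pair. So the sum lies in $\mathcal O$ for large $R$. Translating back proves density. The statement about $H$ follows from Proposition 1. ∎

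In particular, for these data the local $H^s$ solutions of [7] blow up in finite time, for every polynomial $H(u,v,u_x,v_x)$.

## 5 Conclusions and discussions

We have addressed the three questions of [6] for every $N$. A gauge transformation combined with a change of the space variable removes $H$ from the Lax pair. The Cauchy problem is linearized by (11), which takes the place of the inverse scattering transform and needs no spectral data. For general $H$, the scalar equation (5) is left over. For $H=cAB$ the solution is fully explicit, and (16) is an infinite hierarchy of nonlocal commuting symmetries.

We have also shown that the role of the sign condition for (1) is played by total nonnegativity of the kernel (23), while componentwise positivity generically fails to prevent blow-up when $N\ge2$.

The following problems are not settled here.

(1) Proposition 7(b) characterizes global existence for the whole family of reweighted data. For a single datum our criterion is (13). Can it be expressed by sign conditions?

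(2) For which functions $H$ other than $cAB$ can (5) be integrated, and the flows (8) be lifted to symmetries, when $N\ge2$?

(3) Does Proposition 5 extend to multi-peakons in which $u$ and $v$ share their peaks?
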